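\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}} \newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}} \newcommand{\F}{\mathbb{F}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Distortion between planar point sets]{Planar point sets whose distortion is hard to approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is NP-hard to tell whether two sets of $n$ points in the plane admit a bijection with distortion bounded by an absolute constant, or whether every bijection between them has distortion greater than $2^{n^c}$. Unless $\mathrm{P}=\mathrm{NP}$, the planar minimum distortion problem of Kenyon, Rabani, and Sinclair therefore has no constant factor, or even polynomial factor, approximation algorithm on instances with bounded optimum. The gap is best possible apart from the value of $c$. We also show that every constant gap remains NP-hard when both sets are square grids with a sparse set of points removed.
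\end{abstract}

\maketitle

\section{Introduction}\label{sec.Intro}

The \textit{distortion} of a bijection $f$ between finite metric spaces is the product of the Lipschitz constants of $f$ and $f^{-1}$. For two spaces $X$ and $Y$ with $n$ points each, we write $\dist(X,Y)$ for the least distortion of a bijection between them. In 2004 Claire Kenyon, Yuval Rabani, and Alistair Sinclair \cite{KRS} proposed the problem of computing this number. They solved it in polynomial time for subsets of the line with $\dist(X,Y)<5+2\sqrt6$, and they asked what happens for point sets in higher dimensions. Christos Papadimitriou and Shmuel Safra \cite{PS} showed that in $\R^3$ it is NP-hard to approximate $\dist(X,Y)$ within any factor less than $3$.

Larger gaps are known in other settings. Hall and Papadimitriou \cite{HP} obtained them on the line, for instances whose optimal distortion is itself large. For general metric spaces, Khot and Saket \cite{KS} ruled out the factor $(\log n)^{1/4-\epsilon}$, unless NP has quasi-polynomial time algorithms. Matou\v{s}ek and Sidiropoulos \cite{MS} obtained polynomial gaps for the different problem of embedding a metric space in $\R^d$, in which the image points can be chosen freely.

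For shape matching the natural case is that of planar sets which really are similar, so that $\dist(X,Y)$ is bounded. Here Edmonds, Sidiropoulos, and Zouzias \cite{ESZ} found two particular constants $\alpha<\beta$ for which it is NP-hard to distinguish $\dist(X,Y)\le\alpha$ from $\dist(X,Y)\ge\beta$. To our knowledge it has remained open whether such instances admit a constant factor approximation. Two related problems do. On the line, Nayyeri and Raichel \cite{NR} gave a constant factor approximation which runs in polynomial time when the distortion is bounded and the spread is polynomial. In the plane, Majhi \cite{Maj} recently gave one for the Gromov--Hausdorff distance, which measures additive error. Our main result shows that planar distortion behaves very differently.

\begin{theorem}\label{thm.Main}
There are absolute constants $C_0>1$ and $c>0$ for which the following problems, about sets $X,Y\subseteq\Z^2$ with $n$ points each, are NP-hard:
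\begin{itemize}
\item[(i)] To distinguish $\dist(X,Y)\le C_0$ from $\dist(X,Y)>2^{n^c}$, and
\item[(ii)] To distinguish $\dist(X,Y)\le C_0$ from $\dist(X,Y)>n^c$, when all coordinates are bounded by a fixed power of $n$.
\end{itemize}
\end{theorem}

In particular, unless $\mathrm{P}=\mathrm{NP}$, no polynomial time algorithm finds a bijection whose distortion is bounded in terms of the optimum alone, even if an extra factor of $2^{n^{c/2}}$ is allowed. Both gaps have the correct form. In (ii), every bijection has distortion at most a fixed power of $n$. In (i), we show in Proposition \ref{prop.Upper} that a bijection with distortion $2^{O(n)}$ can be found in polynomial time whenever the optimum is bounded. The theorem clearly extends to $\R^d$ for every $d\ge2$, while by \cite{NR} part (ii) fails for $d=1$, unless $\mathrm{P}=\mathrm{NP}$.

The sets in Theorem \ref{thm.Main} contain clusters of very different sizes, and one might hope to do better for evenly distributed sets. By a \textit{$q$-punctured grid} we mean a set obtained from a square $\{-R,\ldots,R\}^2$ by deleting some points, any two of which are at distance at least $q$.

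\begin{theorem}\label{thm.Grid}
There is an absolute constant $C_0$ with the following property. For every $L>C_0$ and every integer $q\ge2$, it is NP-hard to distinguish $\dist(X,Y)\le C_0$ from $\dist(X,Y)>L$, for $q$-punctured grids $X$ and $Y$ of the same cardinality, given as lists of points.
\end{theorem}

The first ingredient of the proofs is a way of making a bijection solve a system of linear equations. We start from an exact cover problem, and use one colour for each element to be covered. The set $X$ has one surplus point of each colour on one side of a dividing line, and $Y$ has one on the other side. For each available set there is a \textit{lane} of small clusters crossing the line, and each cluster contains one point for each element of that set. A bijection of moderate distortion cannot break up the clusters near the line, so the net numbers of clusters which it carries across solve the covering equations in integers. Along a lane the size of the clusters changes geometrically. Advancing the lane by one step therefore costs only a constant factor, while advancing it by $k$ steps costs a factor exponential in $k$. This reduces Theorem \ref{thm.Main} to the hardness of finding small integer solutions, which we deduce from known results on decoding linear codes.

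The second ingredient, needed for Theorem \ref{thm.Grid}, is the existence of Delone sets which are not bi-Lipschitz equivalent to $\Z^2$, discovered by Burago and Kleiner \cite{BK} and by McMullen \cite{McM}. We use the finite-scale form of this obstruction given by Haynes \cite{Hay}. It provides a finite and arbitrarily sparse pattern of holes which no bijection of distortion $L$ can move to an unpunctured part of a grid. Copies of this pattern then play the role of the points in the first construction.

Our value of $C_0$ is large and we have not tried to optimize it. We do not know whether it can be taken arbitrarily close to $1$.

In Section \ref{sec.Cover} we state the properties of our construction, as Theorem \ref{thm.Sets}, and deduce Theorem \ref{thm.Main}. Section \ref{sec.Grid} deduces Theorem \ref{thm.Grid}. Section \ref{sec.Tools} contains two geometric lemmas, and the construction itself is carried out in Section \ref{sec.Proof}.

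\noindent\textbf{Notation:} We identify $\R^2$ with $\C$, and $D(x,r)$ is the closed disc with center $x$ and radius $r$. The area of a set $A$ is $|A|$, and its cardinality is $\#A$. An injective map is \textit{$L$-BL} if it and its inverse are both $L$-Lipschitz. An $L$-BL bijection has distortion at most $L^2$. Conversely, if $X$ and $Y$ have the same minimum distance, then a bijection of distortion at most $L$ is $L$-BL, since both Lipschitz constants are at least $1$.

\section{Reduction to a problem about exact covers}\label{sec.Cover}

By a \textit{set system} we mean a nonempty list of distinct sets $S_1,\ldots,S_N\subseteq\{1,\ldots,m\}$, with $2\le\#S_j\le10$ for every $j$. A \textit{signed cover} is a vector $x\in\Z^N$ with
\[
\sum_{j\,:\,i\in S_j}x_j=1\quad\text{for}\quad1\le i\le m.
\]
Its \textit{height} is $\max_j|x_j|$, and it is an \textit{exact cover} if $x\in\{0,1\}^N$. Both of our theorems follow from the next result, which is proved in Sections \ref{sec.Tools} and \ref{sec.Proof}.

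\begin{theorem}\label{thm.Sets}
There is an absolute constant $C_1\ge1$ for which the following holds. Given a set system and an integer $K\ge1$, one can compute, in time polynomial in $m$, $N$, and $K$, an integer $2\le R\le C_1(m+N)^22^{16K}$ and sets $U^-,U^+\subseteq\Z^2\cap D(0,R/2)$. These sets have the same cardinality, which is at least $m$, they both have minimum distance $1$, and they have the following properties:
\begin{itemize}
\item[(i)] If there is an exact cover, then there is an area preserving $C_1$-BL homeomorphism $F$ of $\R^2$ with $F(U^-)=U^+$, which is the identity outside $D(0,R)$ and is a translation on $D(u,1)$ for each $u\in U^-$.
\item[(ii)] If there is a $2^{K-1}$-BL bijection from $U^-$ to $U^+$, then there is a signed cover of height at most $2K+3$.
\end{itemize}
\end{theorem}

Our source of hardness is the binary nearest codeword problem, in its syndrome form. An instance of length $\nu$ consists of a matrix $A$ over $\F_2$, with $\nu$ columns and at most $\nu$ rows, a vector $s$, and an integer $1\le w\le\nu$. The \textit{decoding problem with gap $\gamma$} is to distinguish the case in which $Ae=s$ has a solution of Hamming weight at most $w$ from the case in which it has none of weight at most $\gamma w$.

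\begin{theorem}[\cite{ABSS,DKRS,OAI}]\label{thm.Decode}
There is a constant $c_0>0$ such that the decoding problem with gap $\nu^{c_0}$ is NP-hard. In particular it is NP-hard with every constant gap.
\end{theorem}

Constant gaps are due to Arora, Babai, Stern, and Sweedyk \cite{ABSS}, and the gap $\nu^{c_0/\log\log\nu}$ to Dinur, Kindler, Raz, and Safra \cite{DKRS}. The polynomial gap is \cite[Chapter 7, Corollary 15]{OAI} (see also \cite{Gao}). We need this last result only for the exponent in Theorem \ref{thm.Main}(i). With \cite{DKRS} in its place, our proof gives $2^{n^{c/\log\log n}}$ there, and our other results are unchanged.

The next lemma converts decoding into covering. The use of a Hadamard transform to bound the size of a support by a supremum norm comes from Dinur \cite{Din}, and integer combinations of local assignments are used as in \cite{DKRS}.

\begin{lemma}\label{lem.Cover}
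From an instance $(A,s,w)$ of length $\nu$ one can compute in polynomial time a set system, with $m\ge\nu$, such that:
\begin{itemize}
\item[(i)] If $Ae=s$ has a solution of weight at most $w$, then there is an exact cover.
\item[(ii)] If there is a signed cover of height at most $k$, then $Ae=s$ has a solution of weight at most $576k^2w$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Step 1: a system over $\Z$.} Append at least one and at most $\nu$ zero columns to $A$, so that its columns can be indexed by a vector space $\F_2^\ell$. For $1\le b\le w$, for $u,a\in\F_2^\ell$, and for each row $r$ of $A$, introduce variables $\xi_{bu}$, $\zeta_{ba}$, and $\theta_{br}$, subject to
\begin{equation}\label{eqn.System}
\sum_u\xi_{bu}=1,\qquad\sum_{u\,:\,a\cdot u=1}\xi_{bu}=\zeta_{ba},\qquad\sum_b\sum_{u\,:\,A_{ru}=1}\xi_{bu}=s_r+2\sum_b\theta_{br}.
\end{equation}
In case (i), $s$ is a sum of exactly $w$ columns, where a zero column may be repeated. Letting $(\xi_{bu})_u$ be the indicator of the $b$th of these columns gives a solution of \eqref{eqn.System} with all values in $\{0,1\}$.

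Conversely, take an integer solution with $|\zeta_{ba}|\le8k$ for all $b$ and $a$, where $k\ge1$. Since $\sum_u(-1)^{a\cdot u}\xi_{bu}=1-2\zeta_{ba}$, Parseval's identity gives $\sum_u\xi_{bu}^2\le(24k)^2$ for each $b$. So the vector with entries $\sum_b\xi_{bu}$ modulo $2$ has weight at most $576k^2w$. By the last equation in \eqref{eqn.System} it solves $Ae=s$, and the appended coordinates can be discarded.

\noindent\emph{Step 2: short equations.} Write each equation of \eqref{eqn.System} as an equality between two sums with the same number of terms, each term being $0$, $1$, or a variable. Pass each side through the bubble sort network. For each comparator, with inputs $p$ and $p'$, introduce new variables $p''$ and $p'''$ for its outputs, together with the equation $p+p'=p''+p'''$. Then equate the final outputs of the two sides, term by term. Each of these new equations has at most four variables, and together they imply \eqref{eqn.System} over $\Z$. Every $\{0,1\}$-valued solution of \eqref{eqn.System} extends to a $\{0,1\}$-valued solution of the new system, by letting each comparator sort its inputs.

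\noindent\emph{Step 3: a set system.} For each equation $E$ from Step 2, and each $\{0,1\}$-valued assignment $\alpha$ of its variables which satisfies it, introduce an unknown $x_{E,\alpha}$. Impose the condition $\sum_\alpha x_{E,\alpha}=1$, and list it twice. For each variable $p$, order the equations which contain it, and for each consecutive pair $E,E'$ impose the condition
\[
\sum_{\alpha(p)=1}x_{E,\alpha}+\sum_{\alpha'(p)=0}x_{E',\alpha'}=1.
\]
The elements of our set system are these conditions, and there are at least $\nu$ of them. Each unknown gives the set of conditions in which it appears, which has between $2$ and $10$ elements. We keep only one copy of any repeated set. This does not affect the existence of an exact cover, and a signed cover extends by zero to the discarded copies.

A $\{0,1\}$-valued solution in Step 2 gives an exact cover, which proves (i). Given a signed cover of height at most $k$, assign to each variable $p$ the value $\sum_{\alpha(p)=1}x_{E,\alpha}$, where $E$ is any equation containing $p$. Our conditions show that this does not depend on $E$, and its absolute value is at most $8k$. On the variables of $E$, this assignment is an affine combination of solutions of $E$, so it satisfies $E$. Part (ii) now follows from Steps 1 and 2.
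\end{proof}

\noindent\emph{Proof of Theorem \ref{thm.Main}, assuming Theorem \ref{thm.Sets}:} Take an instance of the decoding problem with gap $\nu^{c_0}$, where we may assume that $\nu$ is large. Let $K=\lceil\nu^{c_0/3}\rceil+1$ for part (i), and $K=\lceil\log_2\nu\rceil+1$ for part (ii). In both cases $576(2K+3)^2\le\nu^{c_0}$. Apply Lemma \ref{lem.Cover} and then Theorem \ref{thm.Sets}, and put $X=U^-$ and $Y=U^+$. This takes polynomial time, and $\nu\le n\le\nu^{O(1)}$.

If there is a solution of weight at most $w$, then $\dist(X,Y)\le C_1^2$. If there is none of weight at most $\nu^{c_0}w$, then there is no signed cover of height at most $2K+3$. Since $X$ and $Y$ have the same minimum distance, it follows that $\dist(X,Y)>2^{K-1}$. For a small enough $c$, this lower bound is at least $2^{n^c}$ in the first case and at least $n^c$ in the second. In the second case we also have $R\le n^{O(1)}$, as required.\qed

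\medskip

We finish this section with the upper bound mentioned in the introduction.

\begin{proposition}\label{prop.Upper}
Given $C>1$ and metric spaces $X$ and $Y$ with $n$ points and $\dist(X,Y)\le C$, one can find in polynomial time a bijection of distortion at most $n^2C^{4n}$.
\end{proposition}
\begin{proof}
Rescale both spaces to have minimum distance $1$, so that there is a $C$-BL bijection $f$. The \textit{$t$-components} of a space are the components of the graph which joins points at distance at most $t$. They change only when $t$ passes through the set $\mathcal L$ of edge lengths of minimum spanning trees of $X$ and $Y$, and $\#\mathcal L<2n$. Let $\mathcal T$ be the set of $t\in\mathcal L$ for which $(t,Ct]$ does not meet $\mathcal L$. For $t\in\mathcal T$ the $t$-components and the $Ct$-components agree, so $f$ maps $t$-components onto $t$-components. These nested partitions therefore define isomorphic rooted trees, with leaf sets $X$ and $Y$, and we can find an isomorphism $g$ in polynomial time.

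For $x\ne x'$, let $t$ be the least element of $\mathcal T$ for which $x$ and $x'$ share a $t$-component, and let $t_0$ be the least element of $\mathcal L$ with this property. Consecutive elements of $\mathcal L$ between $t_0$ and $t$ have ratio at most $C$, so
\[
C^{-2n}t\le t_0\le d(x,x')\le nt.
\]
The distance between $g(x)$ and $g(x')$ lies in the same interval $[C^{-2n}t,nt]$, so $g$ is $nC^{2n}$-BL.
\end{proof}

\section{From point sets to punctured grids}\label{sec.Grid}

In this section we replace each point of $U^\pm$ by a pattern of holes in a grid. We first recall the configuration of rectangles from \cite[Section 3]{Hay}, which depends on integers $M\ge1$, $W\ge2$, and $J\ge1$. Put $\ell_j=(WM)^{1-j}$. A rectangle of level $j$ has length $\ell_j$ and height $\ell_j/W$, and is divided into $W$ squares, numbered from left to right. The only rectangle of level $1$ is $[0,1]\times[0,1/W]$. A rectangle of level $j<J$ is subdivided by a square grid of mesh $\ell_{j+1}$, and each horizontal edge of this grid, including those on the boundary, is the lower side of a rectangle of level $j+1$. By induction, rectangles of level $j$ have their lower left corners in $\ell_j\Z^2$.

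\begin{proposition}[{\cite[Proposition 7]{Hay}}]\label{prop.Haynes}
For every $L\ge1$ and $\kappa\in(0,1]$ there are $M$, $J$, and $W_0$ such that the following holds for every $W\ge W_0$ and all sufficiently large $s$. Suppose that $\Lambda\subseteq\R^2$ meets every closed disc of radius $2$, and that
\[
\left|\#(\Lambda\cap sS)-\#(\Lambda\cap sS')\right|\ge\kappa s^2|S|
\]
whenever $S$ and $S'$ are adjacent squares of one of the rectangles above. Then there is no $L$-BL bijection from $\Lambda$ to $\Z^2$.
\end{proposition}

We need a local version of this statement, which also takes account of the boundary of a finite grid. By a \textit{box} we mean a product of two intervals of integers, finite or infinite.

\begin{lemma}\label{lem.Marker}
For every $L\ge1$ and every integer $q\ge2$ there are a number $b\ge1$ and a set $Z\subseteq\Z^2\cap D(0,b)$, not containing $0$, whose points are at distance at least $q$ from each other, with the following property. If $X,Y\subseteq\Z^2$, if $X$ agrees with $\Z^2\setminus Z$ in $D(0,b)$, and if $g:X\to Y$ is an $L$-BL bijection, then $Y$ does not agree with any box in $D(g(0),b)$.
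\end{lemma}
\begin{proof}
Apply Proposition \ref{prop.Haynes} with $\kappa=1/(4q^2)$, and fix $W\ge\max(W_0,4J)$. We build a set $E$, starting from the empty set. For $j=1,\ldots,J$ in turn, we replace the part of $E$ in each rectangle of level $j$ by the union of the even-numbered squares of that rectangle. Distinct rectangles of the same level have disjoint interiors, so this is well defined apart from boundaries.

The rectangles of level $j'$ lie in the strips $\R\times(\ell_{j'}\Z+[0,\ell_{j'}/W])$. If $S$ is a square of level $j<j'$, then its side length is a multiple of $\ell_{j'}$, so these strips cover a proportion $1/W$ of it. All of the later levels together therefore change $E$ on at most a quarter of $S$. It follows that, for adjacent squares, $|E\cap S|$ and $|E\cap S'|$ differ by at least $|S|/2$.

Let $Z=sE\cap(q\Z^2+(1,0))$ and $\Lambda=\Z^2\setminus Z$. Since $E$ is a finite union of rectangles,
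\[
\#(\Lambda\cap sS)=s^2\left(|S|-q^{-2}|E\cap S|\right)+O(s).
\]
By Proposition \ref{prop.Haynes} we can fix $s$ so large that there is no $L$-BL bijection from $\Lambda$ to $\Z^2$.

Suppose that, for this $Z$, the conclusion fails for arbitrarily large $b$, with maps $g_b:X_b\to Y_b$ and boxes $G_b$. After translating we may assume that $g_b(0)=0$. There are then only finitely many possibilities for the image or preimage of any given point. So along a subsequence the boxes converge to a box $G$, and the maps $g_b$ and their inverses converge pointwise to an $L$-BL bijection $g:\Lambda\to G$ and its inverse. By our choice of $s$ we have $G\ne\Z^2$, so $G$ lies in a half-plane. By the Arzel\`a--Ascoli argument, the rescaled maps $x\mapsto g(\lambda x)/\lambda$ have a subsequential limit as $\lambda\to\infty$, which is an $L$-BL map from $\R^2$ into a closed half-plane. Its image is closed, because it is complete, and open, by invariance of domain. This is a contradiction.
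\end{proof}

\noindent\emph{Proof of Theorem \ref{thm.Grid}, assuming Theorem \ref{thm.Sets}:} Let $Z$ and $b$ be as in Lemma \ref{lem.Marker}, let $\sigma=\lceil10Lb\rceil+q$, and fix $K$ with $2^{K-1}\ge2L$. These choices depend only on $L$ and $q$. By Theorem \ref{thm.Decode} and Lemma \ref{lem.Cover}, it is NP-hard to distinguish set systems with an exact cover from those with no signed cover of height at most $2K+3$. Given a set system, apply Theorem \ref{thm.Sets} and put
\[
G=\{-\sigma R,\ldots,\sigma R\}^2,\qquad X=G\setminus(\sigma U^-+Z),\qquad Y=G\setminus(\sigma U^++Z).
\]
The sets $X$ and $Y$ are $q$-punctured grids of the same cardinality. Since $K$ and $\sigma$ are fixed, they can be listed in polynomial time.

Suppose first that there is an exact cover, and let $F_\sigma(x)=\sigma F(x/\sigma)$. We turn $F_\sigma$ into a permutation of $G$ by the argument of Lax \cite{Lax}. Let $\Omega_x$ be the unit square centered at $x$. The map $F_\sigma$ preserves area and maps $\bigcup_{x\in G}\Omega_x$ onto itself, so the matrix $(|F_\sigma(\Omega_x)\cap\Omega_y|)_{x,y\in G}$ is doubly stochastic. By Birkhoff's theorem there is a permutation $g$ of $G$ with $|F_\sigma(\Omega_x)\cap\Omega_{g(x)}|>0$ for all $x$. The maps $g$ and $g^{-1}$ are within distance $2C_1$ of $F_\sigma$ and $F_\sigma^{-1}$, respectively, so $g$ is $5C_1$-BL. If $u\in\sigma U^-$ and $x\in u+Z$, then on $\Omega_x$ the map $F_\sigma$ is the translation by the integer vector $F_\sigma(u)-u$, which forces $g(x)=F_\sigma(x)$. Therefore $g$ maps $G\setminus X$ onto $G\setminus Y$, and $\dist(X,Y)\le25C_1^2$.

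Now suppose that $\dist(X,Y)\le L$. Both sets have minimum distance $1$, so there is an $L$-BL bijection $g:X\to Y$. For $u\in\sigma U^-$, Lemma \ref{lem.Marker} shows that $D(g(u),b)$ contains a point of $G\setminus Y$. Hence there is a point $\phi(u)\in\sigma U^+$ within distance $2b$ of $g(u)$. In the same way, for $v\in\sigma U^+$ there is a point $\psi(v)\in\sigma U^-$ within distance $2b$ of $g^{-1}(v)$. Then
\[
|\psi(\phi(u))-u|\le2b+2Lb<\sigma,
\]
so $\psi\circ\phi$ is the identity, and similarly so is $\phi\circ\psi$. For $u\ne u'$ we have
\[
|\phi(u)-\phi(u')|\le L|u-u'|+4b\le2L|u-u'|,
\]
and likewise for $\psi$. After rescaling, $\phi$ is a $2L$-BL bijection from $U^-$ to $U^+$, so there is a signed cover of height at most $2K+3$. This proves the theorem, with $C_0=25C_1^2$.\qed

\section{Moving discs, and logarithmic coordinates}\label{sec.Tools}

The homeomorphism in Theorem \ref{thm.Sets} will be a composition of six maps, each of which moves a collection of discs simultaneously. It matters that the constant in the next lemma does not depend on the number of discs or on their sizes.

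\begin{lemma}\label{lem.Move}
For every $A>0$ there is a $C(A)$ with the following property. Let $D(p_a(\tau),r_a)$, $0\le\tau\le1$, be finitely many smoothly moving discs, pairwise disjoint at each time, with $|p_a'(\tau)|\le Ar_a$. Then there is an area preserving $C(A)$-BL homeomorphism of $\R^2$ which is the translation by $p_a(1)-p_a(0)$ on each disc $D(p_a(0),r_a/2)$, and which fixes every point not visited by any of the discs.
\end{lemma}
\begin{proof}
Fix a smooth function $\chi$, equal to $1$ on $D(0,1/2)$ and supported in the open unit disc. Let
\[
\Psi_\tau(x)=\sum_a\chi\left(\frac{x-p_a(\tau)}{r_a}\right)\det\big(p_a'(\tau),\,x-p_a(\tau)\big),
\]
and let $v_\tau=(\partial_2\Psi_\tau,-\partial_1\Psi_\tau)$. This vector field has divergence zero, and it equals $p_a'(\tau)$ on $D(p_a(\tau),r_a/2)$. The terms of the sum have disjoint supports, and their second derivatives are $O(|p_a'|/r_a)$, so $v_\tau$ is $O(A)$-Lipschitz. By Gronwall's inequality the time one map of its flow is $e^{O(A)}$-BL, and it has the other required properties.
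\end{proof}

We will describe our sets in coordinates $z=(t,y)=t+\sqrt{-1}\,y$, with $0\le y\le Q$, and then transfer them to a sector of the plane. For $Q>0$ and $t_0\in\R$ let
\begin{equation}\label{eqn.Phi}
\Phi(z)=Q\,e^{(z+t_0)/Q},\qquad\rho(z)=|\Phi'(z)|=\frac{|\Phi(z)|}{Q}=e^{(t+t_0)/Q}.
\end{equation}

\begin{lemma}\label{lem.Exp}
If $z$ and $z'$ lie in the strip $0\le y\le Q$, then
\[
|\Phi(z')-\Phi(z)|\ge\tfrac14\rho(z)\min(|z'-z|,Q).
\]
If also $|z'-z|\le Q$, then $|\Phi(z')-\Phi(z)|\le2\rho(z)|z'-z|$.
\end{lemma}
\begin{proof}
With $\omega=(z'-z)/Q$, the distance in question is $Q\rho(z)|e^\omega-1|$. If $|\omega|\le1$ then $|e^\omega-1-\omega|\le(e-2)|\omega|\le3|\omega|/4$, which gives both bounds. If $|\omega|>1$ then $|e^\omega-1|\ge1/4$. Otherwise, since $|\operatorname{Im}\omega|\le1$, the number $\omega$ would be the principal logarithm of a point of $D(1,1/4)$, and so $|\omega|\le\log(4/3)$.
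\end{proof}

\section{The point sets: proof of Theorem \ref{thm.Sets}}\label{sec.Proof}

Fix a set system and an integer $K\ge1$. We first construct two coloured sets and study the bijections between them which preserve colours. The colours are removed at the end.

\noindent\emph{The construction.} Put
\[
Q=m+N+10,\quad B=2K+4,\quad H=QK,\quad T=H+3B+2,\quad\delta=10^{-4},
\]
and note that $B\le H$. Define $h:\Z\to\Z$ by
\[
h(t)=\begin{cases}2B+t&\text{if }|t|\le B,\\
2B\pm B&\text{if }B\le\pm t\le H,\\
\max\big(0,\,2B\pm B-(|t|-H)\big)&\text{if }\pm t\ge H.\end{cases}
\]
Then $0\le h\le3B$ and $|h(t+1)-h(t)|\le1$. Also $h(t)\ge B$ for $|t|\le H$, and $h(t)=0$ for $|t|\ge T-2$.

For $i\in S_j$ let $a_{ij}\in\{1,\ldots,10\}$ be the rank of $i$ in $S_j$, and for $1\le i\le m$ let $T_i=T+i-1/2$. We define two kinds of \textit{slots} of colour $i$. The \textit{lane slots} are
\[
z(i,j,t)=\left(t,\ j+\delta a_{ij}2^{-h(t)}\right),\qquad i\in S_j,\quad t\in\Z,\quad|t|\le T+m,
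\]
and the \textit{feeder slots} are
\[
z^\pm(i,j)=\left(\pm T_i,\ j-\tfrac12\right),\qquad1\le j\le N.
\]
We call $z^-(i,1)$ the \textit{source} and $z^+(i,1)$ the \textit{sink} of colour $i$. The set $\{z(i,j,t):i\in S_j\}$ is the \textit{cluster} at position $t$ in lane $j$. Two slots in this cluster are at distance between $\delta2^{-h(t)}$ and $10\delta2^{-h(t)}$. Two slots which do not lie in a common cluster are at distance at least $1/2$.

Let $\Phi$ and $\rho$ be given by \eqref{eqn.Phi}, with $t_0=T+m$. Since $2(T+m)/Q\le6K$, we have $1\le\rho\le e^{6K}$ for $|t|\le T+m$. Let $P^-$ consist of the images under $\Phi$ of all slots except the sinks, and let $P^+$ consist of the images of all slots except the sources. To both sets we add the origin, as the only point of colour $0$. The two sets have the same number of points of each colour, and they lie in $D(0,Qe^{6K})$. By Lemma \ref{lem.Exp} each has minimum distance at least $250\eta$, where
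\[
\eta=10^{-7}\,2^{-3B}.
\]

\begin{lemma}\label{lem.Sound}
If there is a colour preserving $2^K$-BL bijection $f:P^-\to P^+$, then there is a signed cover of height at most $2K+3$.
\end{lemma}
\begin{proof}
Write $L=2^K$. The map $f$ fixes the origin, and we regard the rest of it as a map between slots. If it sends $z=(t,y)$ to $z'=(t',y')$, then comparing distances to the origin gives
\begin{equation}\label{eqn.Drift}
L^{-1}\le\rho(z')/\rho(z)\le L,\qquad\text{and so}\qquad|t'-t|\le Q\log L\le H.
\end{equation}

\noindent\emph{Step 1: central clusters are not broken up.} Consider a cluster at a position $t$ with $|t|\le H$, and let $z$ be one of its slots. By Lemma \ref{lem.Exp}, its image under $\Phi$ has diameter at most $2^{-B}\rho(z)$. After applying $f$ the diameter is at most $L2^{-B}\rho(z)=\rho(z)/(16L)$. If two of the resulting slots did not lie in a common cluster, then by Lemma \ref{lem.Exp} and \eqref{eqn.Drift} the corresponding points would be at least $\rho(z)/(8L)$ apart. Therefore $f$ maps the cluster into a single cluster. The same holds for $f^{-1}$.

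\noindent\emph{Step 2: few clusters cross the center.} Call the region $t\le0$ the left side, and $t>0$ the right side. Suppose that a slot and its image under $f$ lie on different sides. By \eqref{eqn.Drift} both lie in the region $|t|\le H$, so both are lane slots. By Step 1, $f$ maps the cluster of the first onto the cluster of the second. These clusters have the same set of colours, and the sets $S_j$ are distinct, so they lie in the same lane $j$. Let their positions, in increasing order, be $t\le0<t'$.

Compare the distances between the points of two fixed colours of $S_j$ in these two clusters. Lemma \ref{lem.Exp} and \eqref{eqn.Drift} give $2^{h(t')-h(t)}\le8L^2$, that is,
\[
\min(t',B)+\min(-t,B)=h(t')-h(t)\le2K+3<B.
\]
Hence $t'-t\le2K+3$. So at most $2K+3$ clusters of lane $j$ are carried from left to right, and at most $2K+3$ from right to left. Let $x_j$ be the first of these numbers minus the second.

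\noindent\emph{Conclusion.} On the left side, $P^-$ has exactly one more slot of colour $i$ than $P^+$, namely the source. The net number of slots of colour $i$ which $f$ carries from left to right is therefore $1$. By Step 2 this number is $\sum_{j:i\in S_j}x_j$. So $x$ is a signed cover, of height at most $2K+3$.
\end{proof}

\begin{lemma}\label{lem.Complete}
There is an absolute constant $C_2$ for which the following holds. If there is an exact cover, then there is an area preserving $C_2$-BL homeomorphism of $\R^2$ which maps $P^-$ onto $P^+$ preserving colours, is a translation on $D(p,\eta)$ for each $p\in P^-$, and is the identity outside $D(0,2Qe^{6K})$.
\end{lemma}
\begin{proof}
For each $i$, let $S_j$ be the set of the cover which contains $i$, and consider the sequence of slots
\[
z^-(i,1),\ldots,z^-(i,j),\ z(i,j,-T_i+\tfrac12),\ldots,z(i,j,T_i-\tfrac12),\ z^+(i,j),\ldots,z^+(i,1).
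\]
It starts at the source, goes up one feeder line, along lane $j$, and down the other feeder line to the sink. We call the points $(\pm T_i,j+\delta a_{ij})$ its \textit{corners}. Place a particle at every slot except the sinks. We will advance each particle on these $m$ sequences to the next slot, and leave the others where they are. This carries $P^-$ onto $P^+$, preserving colours. We use three phases, and in each of them the particles move linearly in the coordinates $(t,y)$.
\begin{itemize}
\item[(a)] The particles at $z^-(i,1),\ldots,z^-(i,j-1)$ move to their next slots, and the particle at $z^-(i,j)$ moves to the left corner.
\item[(b)] The particle at the left corner moves to the first lane slot of the sequence, the particle at the last lane slot moves to the right corner, and the particles at its other lane slots move to their next slots.
\item[(c)] The particle at the right corner moves to $z^+(i,j)$, and the particles at $z^+(i,j),\ldots,z^+(i,2)$ move to their next slots.
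\end{itemize}
In each phase, call a cluster \textit{tight} if it starts at a position with $h(t)>0$. We regard a tight cluster as one \textit{body}, located at its lowest particle. Every other particle is a body by itself.

\noindent\emph{Step 1: the bodies stay apart.} We claim that, in the coordinates $(t,y)$, two bodies are always at distance at least $\delta/2$, and at least $1/4$ if one of them is a tight cluster.

In phases (a) and (c) the moving particles stay on the lines $t=\pm T_i$, at distance at least $1/4$ from all other particles, so the claim holds. In phase (b), particles in different lanes, or in a lane and at a feeder slot, have heights which differ by at least $1/4$. So we only have to compare particles in a single lane which is used by the cover. Each of these either advances at unit speed in $t$, or remains in the region $|t|\ge T$.

A particle which starts with $|t|\le T-2$ therefore stays at distance at least $1$ from all particles of the lane outside its own cluster. This covers the tight clusters. Within a cluster which is not tight, the heights stay at least $\delta/2$ apart, because $h(t)=0$ and $h(t+1)\le1$. Finally, particles which start with $|t|\ge T-1$ keep their heights. These heights differ by at least $\delta$ for different colours, while for a single colour the $t$-coordinates always differ by at least $1/2$. This proves the claim.

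\noindent\emph{Step 2: moving the bodies.} Transfer the motions of the bodies to the plane by $\Phi$. Center a disc at each body, of radius $\rho/100$ for a tight cluster and $10^{-6}\rho$ for a single particle, where $\rho$ is evaluated at the body at the start of the phase. Add the stationary disc $D(0,1)$, which meets none of the others.

During a phase the value of $\rho$ at each body changes by a factor less than $2$. By Lemma \ref{lem.Exp}, two bodies at coordinate distance at least $d$, where $d\le1$, have centers at least $d\rho_*/8$ apart, where $\rho_*$ is the larger of their initial values of $\rho$. Since $\delta/16>2\cdot10^{-6}$ and $1/32>2/100$, Step 1 shows that the discs are disjoint at all times. Each center moves with speed at most $4\rho$, so Lemma \ref{lem.Move} applies to each phase with $A=4\cdot10^6$. The points of a tight cluster lie within $\rho/1000$ of the center of its disc, so they are translated together.

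\noindent\emph{Step 3: resizing the tight clusters.} After phase (b), a tight cluster which has moved from position $t$ has its lowest point in the correct place, but still has its old shape. Before phase (c) we insert an extra phase, in which the points of each such cluster move linearly in the plane to their targets $\Phi(z(i,j,t+1))$. All other bodies stay still and keep their discs.

Write $\rho_0=2^{-h(t)}\rho$, with $\rho$ evaluated at position $t$. By Lemma \ref{lem.Exp} the moving points stay within $\rho_0/200$ of the lowest one. For two of these points, the initial and final difference vectors both have length at least $\delta\rho_0/8$. They are chords of circles about the origin, with the same orientation, whose endpoints have arguments in $[j/Q,(j+10\delta)/Q]$. The angle between them is therefore at most $10\delta$, and every convex combination of them has length at least $\delta\rho_0/16$. So the discs of radius $10^{-6}\rho_0$ about the moving points remain disjoint. They also remain inside the disc which the cluster occupied at the end of phase (b). Their speeds are at most $\rho_0/100$, so Lemma \ref{lem.Move} applies with $A=10^4$.

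\noindent\emph{Conclusion.} Each of the four maps given by Lemma \ref{lem.Move} is a translation within distance $\eta$ of the origin and of the current position of every particle, since $\rho\ge1$ and $h\le3B$. All of the discs lie in $D(0,2Qe^{6K})$. The composition of the four maps has the required properties.
\end{proof}

\noindent\emph{Removing the colours.} Let $r=2^Km$, $\lambda=r/\eta$, and $R=2^{9K+2}\lambda Q$. Then $R$ is an integer, $R\ge4\lambda Qe^{6K}$, and $R=O((m+N)^22^{16K})$. The dilated sets $\lambda P^\pm$ have minimum distance at least $250r$. For each $p\in\lambda P^\pm$ choose a point $\hat p\in\Z^2$ with $|\hat p-p|\le1$. If $p$ has colour $i$, replace it by the \textit{string}
\[
\hat p+\{(0,0),(1,0),\ldots,(i,0)\},
\]
which lies in $D(p,r)$. Let $U^\pm$ be the union of these strings.

The sets $U^-$ and $U^+$ have the same cardinality, which is at least $m$ and is bounded by a polynomial in $m$, $N$, and $K$. They have minimum distance $1$ and lie in $D(0,R/2)$. The points $\hat p$ are found by evaluating the exponential function to $O(\log R)$ digits, so the whole construction takes polynomial time.

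\noindent\emph{Proof of part (i) of Theorem \ref{thm.Sets}.} Dilating the map of Lemma \ref{lem.Complete} gives a homeomorphism $F_0$ which takes $\lambda P^-$ to $\lambda P^+$, preserving colours, and is a translation on $D(p,r)$ for each $p\in\lambda P^-$. Let $F_\pm$ be given by Lemma \ref{lem.Move}, with $A=1$, for discs of radius $2r$ whose centers move linearly from the points $p\in\lambda P^\pm$ to the points $\hat p$. The map $F=F_+\circ F_0\circ F_-^{-1}$ preserves area, is BL with an absolute constant, and is the identity outside $D(0,R)$. It translates each disc $D(\hat p,r)$ onto the corresponding disc about a point of the same colour. Since $r\ge m+1$, it maps strings onto strings, and it is a translation on the unit disc about each point of $U^-$.

\noindent\emph{Proof of part (ii) of Theorem \ref{thm.Sets}.} Let $g:U^-\to U^+$ be an $L$-BL bijection, with $L=2^{K-1}$. The image of a string has diameter at most $Lm<r$, while distinct strings are more than $200r$ apart. So $g$ maps each string into a string, and the same is true of $g^{-1}$. Hence $g$ maps each string onto a string with the same number of points, and it induces a colour preserving bijection $f:\lambda P^-\to\lambda P^+$. For $p\ne p'$ we have
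\[
|f(p)-f(p')|\le L(|p-p'|+2r)+2r\le2L|p-p'|,
\]
and similarly for $f^{-1}$. After rescaling, Lemma \ref{lem.Sound} gives a signed cover of height at most $2K+3$. This proves Theorem \ref{thm.Sets}, and with it Theorems \ref{thm.Main} and \ref{thm.Grid}.\qed

\medskip

We end by pointing out why the logarithmic coordinates are needed. If the clusters were evenly spaced, a bijection of polynomial distortion could carry a point directly from a source to a sink. The map $\Phi$ makes the cost of such a jump exponential in $K$, while the number of points remains polynomial in $K$. This is what allows the gap in Theorem \ref{thm.Main}(i) to exceed every power of $n$.

\end{document}
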